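\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Gau}{\mathcal{G}}
\newcommand{\cGau}{\overline{\mathcal{G}}}
\newcommand{\Net}{\mathsf{Net}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Fat-Shattering Dimension of Deep Aggregations\\ with Arbitrary Lipschitz Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

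\begin{document}
\maketitle

\begin{abstract}
We bound the complexity of everything that can be built from a real-valued function class by taking weighted means and applying univariate $1$-Lipschitz maps, or links, any number of times and in any order. Every node may have its own link, chosen after seeing the data. With monotone links, this whole closure has the Rademacher complexity of the symmetrized base class, up to an additive $O(n^{-1/2})$. With arbitrary links, the same holds for the Gaussian complexity, up to $O(\sqrt{\log\log n/n})$. As a consequence, all such aggregations of $k$ classes of fat-shattering dimension $d$ together have dimension $O((d+\log k+\log\log(1/\gamma))/\gamma^2)$ at scale $\gamma$. This is optimal when $d+\log k\gtrsim\log(1/\gamma)$. For norm-bounded neural networks with learned activations and unrestricted biases, including Kolmogorov--Arnold networks, we obtain bounds that depend on neither depth nor width. The proof replaces layer-by-layer induction by a linear-algebraic counting argument on balanced sign vectors.
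\end{abstract}

\section{Introduction}

The number of examples needed to learn a class of real-valued functions is governed by its \emph{fat-shattering dimension} \citep{KS94,ABCH97}. \citet{AK24} asked how this dimension grows when classes $F_1,\ldots,F_k$ are combined pointwise by a rule $G:\R^k\to\R$. For one fixed Lipschitz rule and classes of dimension $d$, they obtained bounds of order $dk$, up to logarithmic factors. In many models, however, $k$ is very large, the output of one aggregation is fed into the next, and the rule is itself fitted to the data.

Two operations are classically known to be harmless on their own. Taking weighted means does not change the Rademacher complexity of a symmetric class. Applying one fixed $1$-Lipschitz map does not increase it, by the contraction principle \citep{LT91}. These facts do not combine well, because the second operation destroys the symmetry that the first one needs, and because the map has to be fixed in advance. The usual analyses therefore pay for every layer, and pay again if the maps are learned.

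We show that these payments do not accumulate. Call a $1$-Lipschitz map $\R\to\R$ a \emph{link}, and consider the closure of a class $F\subseteq[-R,R]^\X$ under signed weighted means and under \emph{all} links. We prove the following.
\begin{itemize}
\item For monotone links, the members of the closure with values in $[-R,R]$ have Rademacher complexity at most
\[
\Rad_n(F\cup-F)+\frac{5R}{\sqrt n}.
\]
Behind this is an exact identity: for most balanced sign vectors, a penalized supremum over the closure \emph{equals} the one over $F\cup-F$. See Theorem~\ref{thm:mono}.

\item For arbitrary links, the Gaussian complexity exceeds that of $F\cup-F$ by
\[
O\Big(R\sqrt{\log\log n/n}\Big).
\]
The double logarithm disappears when the slopes of the links are bounded away from $-1$. See Theorem~\ref{thm:all}.

\item If $F=F_1\cup\ldots\cup F_k$ and $\fat_{c\gamma}(F_i)\le d$, the closure has $\gamma$-fat-shattering dimension
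\[
O\left(\frac{R^2}{\gamma^2}\Big(d+\log k+\log\log\frac R\gamma\Big)\right).
\]
When $d+\log k\gtrsim\log(R/\gamma)$, weighted means alone already attain this order. See Theorems~\ref{thm:fat} and~\ref{thm:lower}.
\end{itemize}

\paragraph{Applications.}
A neural network of bounded path norm lies in the closure of a ball of linear functions, whatever its depth, widths, biases and Lipschitz activations. So does a network with a bounded product of Frobenius norms. The activations need not be homogeneous, need not agree between neurons, and may be trained. This covers sigmoidal and smooth activations, learned splines, max-pooling, and the Kolmogorov--Arnold networks of \citet{KAN}, in which the univariate maps are the only parameters. Corollary~\ref{cor:nets} shows that all these networks together are, up to at most a $\log\log$ factor, no harder to learn statistically than linear predictors of the same norm.

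Ensemble methods give a second example. Stacking repeatedly averages base predictors and recalibrates the averages by fitted univariate maps. Theorem~\ref{thm:fat} bounds the dimension of such pipelines, for $1$-Lipschitz recalibrations, independently of the number of stages.

\paragraph{Related work.}
Bounds in terms of the size of the weights go back to \citet{B98} and \citet{BM02}, and grow exponentially with the depth $L$. \citet{NTS15} introduced path-norm bounds, and noted that the exponential factor can be avoided for a fixed odd activation. \citet{GRS18} reduced it to $\sqrt L$ in two settings: a fixed Lipschitz activation with $\ell_1$ constraints, and a fixed positively homogeneous activation with Frobenius constraints. In the second setting they also removed $L$, at the price of the slower rate $n^{-1/4}$. For refinements and extensions, whose worst case still depends on $L$, see \citet{BK19}, \citet{S23}, \citet{GBRG24} and \citet{NN26}. Non-homogeneous activations with Frobenius constraints were treated by \citet{VSS22} for one hidden layer, and by \citet{MS23} with a polylogarithmic factor for each layer.

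The closest result for learned links is Theorem~4 of \citet{GRS18}. It bounds the complexity after \emph{one} application of an arbitrary link by $C(\log^{3/2}n\cdot\Rad_n(F)+R/\sqrt n)$. Our bounds have leading constant $1$ and allow any number of applications.

Several ingredients of our proofs have classical origins. The triangular family of polynomials in Lemma~\ref{lem:deficit} follows the algebraic proofs of Sauer's lemma \citep{FP83}, and in particular the version for teaching sets by \citet{SSYZ12}. Balanced signs were used to define a complexity measure by \citet{TZB15}. The Gaussian rotation in Lemma~\ref{lem:rotate} is the device of Maurey and Pisier \citep{P86}, and the same path joins a configuration to its contraction in work on the Kneser--Poulsen problem \citep{BC02}. The rescaling $\phi(at)/a$ of a non-homogeneous activation appears in \citet{VSS22} and \citet{NN26}.

\section{Preliminaries}

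\paragraph{Deep aggregations.}
For $\kappa\in[0,1]$, a \emph{$\kappa$-link} is a map $\phi:\R\to\R$ with
\[
-\kappa\le\frac{\phi(s)-\phi(t)}{s-t}\le1,\qquad s\ne t.
\]
The $0$-links are the nondecreasing links, and the $1$-links are all links. We do not require $\phi(0)=0$, so a link can absorb any bias. For nonempty $F\subseteq\R^\X$, let $\A_\kappa(F)$ be the smallest class that contains $F$ and is closed under the operations
\[
(h_1,\ldots,h_m)\mapsto\sum_{i=1}^ma_ih_i\quad\Big(\sum_i|a_i|\le1\Big),
\qquad\qquad
h\mapsto\phi\circ h\quad(\phi\text{ a $\kappa$-link}).
\]
A rule $G:\R^k\to\R$ is \emph{deep} if it can be built from the $k$ coordinate functions by these operations, with $\kappa=1$. The class $\A_1(F_1\cup\ldots\cup F_k)$ contains $G(f_1,\ldots,f_k)$ for every deep rule $G$ and all $f_i\in F_i$.

\paragraph{Networks.}
Put $F^\pm=F\cup-F$. A \emph{network} is a finite sequence of \emph{nodes} $h_1,-h_1,h_2,-h_2,\ldots$, each of one of three kinds:
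\begin{itemize}
\item a \emph{leaf}, which is a member of $F^\pm$;
\item a \emph{mean node}, which is a convex combination of nodes from earlier pairs;
\item a \emph{link node} $\phi\circ f$, whose \emph{input} $f$ is a node from an earlier pair.
\end{itemize}
If $\phi$ is a $\kappa$-link, then so is $t\mapsto-\phi(-t)$. Hence every finite subset of $\A_\kappa(F)$ is contained in a network with $\kappa$-links.

\paragraph{Fat-shattering dimension.}
A class $F$ \emph{$\gamma$-shatters} $x_1,\ldots,x_n$ if there is an $r\in\R^n$ such that for each $y\in\{-1,1\}^n$, some $f\in F$ satisfies $y_i(f(x_i)-r_i)\ge\gamma$ for all $i$. The supremum of such $n$ is $\fat_\gamma(F)$.

\paragraph{Rademacher and Gaussian complexity.}
Throughout, a sample $x_1,\ldots,x_n$ is fixed and functions are identified with vectors in $\R^n$. All bounds hold for every sample. We use four random vectors:
\begin{itemize}
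\item $\sigma$ is uniform on $\{-1,1\}^n$;
\item for even $n$, $y$ is uniform on $\Sigma_n=\{z\in\{-1,1\}^n:\sum_iz_i=0\}$;
\item $\tilde g$ is a standard Gaussian vector;
\item $g$ is the orthogonal projection of $\tilde g$ on the hyperplane $\sum_iz_i=0$.
\end{itemize}
Define
\[
\Rad_n(F)=\frac1n\E\sup_{f\in F}\ip\sigma f,\qquad
\Gau_n(F)=\frac1n\E\sup_{f\in F}\ip{\tilde g}f,\qquad
\cGau_n(F)=\frac1n\E\sup_{f\in F}\ip gf.
\]
The centered version $\cGau_n$ ignores additive constants. For $F\subseteq[-R,R]^\X$, Jensen's inequality and $\E|\sum_i\tilde g_i|\le\sqrt n$ give
\begin{equation}\label{eq:compare}
\Rad_n(F)\le\sqrt{\pi/2}\,\Gau_n(F),\qquad
\cGau_n(F)\le\Gau_n(F)\le\cGau_n(F)+R/\sqrt n.
\end{equation}

\paragraph{Oscillation and deficit.}
The \emph{oscillation} $\osc(h)=\max_ih_i-\min_ih_i$ is a seminorm on $\R^n$. Vectors $p,u$ are \emph{comonotone} if $(p_i-p_j)(u_i-u_j)\ge0$ for all $i,j$. In that case $\osc(p+u)=\osc(p)+\osc(u)$. We say that $u$ \emph{follows} $h$ if $u_i>u_j$ implies $h_i>h_j$, that is, if $u$ is a nondecreasing function of $h$.

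For $z\in\R^n$ with zero sum, the \emph{deficit} of $h$ is
\[
D(z,h)=\max_{b\in\R}\Big(-\sum_{i:\,h_i>b}z_i\Big)\ \ge\ 0.
\]
If $u$ follows $h$, every upper level set of $u$ is an upper level set of $h$. Integrating over the levels of $u$ gives
\begin{equation}\label{eq:abel}
\ip zu\ge-D(z,h)\osc(u).
\end{equation}

\paragraph{Notation.}
Logarithms are natural unless indicated, and $\Log x=\max\{1,\log x\}$. The letters $C,c$ denote positive universal constants, and $C_\kappa$ a constant depending only on $\kappa$. Their values may differ between occurrences.

\section{Main Results}

We start with monotone links, for which the statement is exact.

\begin{theorem}[Monotone links]\label{thm:mono}
Let $F\subseteq[-R,R]^\X$ be nonempty.
\begin{enumerate}
\item[(a)] Let $n$ be even and $\lambda\ge0$. With probability at least $1-e^{-\lambda^2/n}$ over $y\in\Sigma_n$,
\begin{equation}\label{eq:identity}
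\sup_{h\in\A_0(F)}\big[\ip yh+\lambda\osc(h)\big]=\sup_{f\in F^\pm}\big[\ip yf+\lambda\osc(f)\big].
\end{equation}
\item[(b)] For every $n$,
\[
\Rad_n\big(\A_0(F)\cap[-R,R]^\X\big)\le\Rad_n(F^\pm)+\frac{5R}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
The intersection in (b) is needed only because the closure contains all constants. It restricts the final output and not the intermediate nodes. A network whose links vanish at $0$ satisfies it automatically.

\medskip
A link that is not monotone can reverse the correlation of its input with the noise. Handling such links takes an additional argument.

\begin{theorem}[Arbitrary links]\label{thm:all}
Let $F\subseteq[-R,R]^\X$ be nonempty.
\begin{enumerate}
\item[(a)] For $\kappa<1$,
\[
\cGau_n(\A_\kappa(F))\le\cGau_n(F^\pm)+\frac{C_\kappa R}{\sqrt n}.
\]
\item[(b)] For $0<\eps\le R$,
\[
\cGau_n(\A_1(F))\le\cGau_n(F^\pm)+\eps+CR\sqrt{\frac{\Log\Log(R/\eps)}n}.
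\]
In particular, $\cGau_n(\A_1(F))\le\cGau_n(F^\pm)+CR\sqrt{\Log\Log n/n}$.
\end{enumerate}
\end{theorem}

By \eqref{eq:compare}, the same bounds hold for $\Gau_n$ after intersecting the closure with $[-R,R]^\X$. Part (a) applies to the GELU and SiLU activations, which are $\frac18$-links once divided by their Lipschitz constants.

We turn to the fat-shattering dimension.

\begin{theorem}[General function classes and all deep aggregations]\label{thm:fat}
Let $F_1,\ldots,F_k\subseteq[-R,R]^\X$ be nonempty, let $0<\gamma\le R$, and put $d=\max_i\fat_{c\gamma}(F_i)$. Then
\[
\fat_\gamma\big(\A_1(F_1\cup\ldots\cup F_k)\big)\le\frac{CR^2}{\gamma^2}\Big(d+\Log k+\Log\Log\frac R\gamma\Big).
\]
For $\A_\kappa$ with $\kappa<1$, the last term can be dropped, with $C_\kappa$ in place of $C$.
\end{theorem}

In particular, a bounded class whose dimension is finite at all scales keeps this property under the closure. The next statement, a standard random construction, shows that the bound has the right order.

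\begin{theorem}[Lower bound for weighted means]\label{thm:lower}
Let $0<\gamma\le R/4$, and let $k\ge1$ and $d\ge0$ be integers with $k2^d\ge(R/\gamma)^{20}$. There are classes $F_1,\ldots,F_k\subseteq\{-R,R\}^\X$, of dimension at most $d$ at every scale, such that
\[
\fat_\gamma\big(\conv(F_1\cup\ldots\cup F_k)\big)\ge\Big\lfloor\frac{R^2\log(k2^d)}{32\gamma^2}\Big\rfloor.
\]
\end{theorem}

In this range the double logarithm in Theorem~\ref{thm:fat} is absorbed. The worst-case dimension is then $\Theta((d+\log k)R^2/\gamma^2)$, both with and without links.

Our last result concerns neural networks on the Euclidean unit ball $B$, in any dimension. Consider scalar functions
\begin{equation}\label{eq:net}
x\mapsto W_L\phi_{L-1}\big(W_{L-1}\cdots\phi_1(W_1x)\big),
\end{equation}
where $\phi_j$ applies a separate $\kappa$-link to each coordinate. Let $s$ be the vector of Euclidean norms of the rows of $W_1$. The \emph{path norm} is $|W_L|\cdots|W_2|\,s$, with absolute values taken entrywise. By the Cauchy--Schwarz inequality, it is at most $\prod_j\|W_j\|_F$. Let $\Net_\kappa(R)$ be the class of all functions \eqref{eq:net} of path norm at most $R$, over all depths, widths and links.

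\begin{corollary}[Dimension-free bound for networks with learned activations]\label{cor:nets}
For $0<\gamma\le R$ and $\kappa<1$,
\[
\fat_\gamma(\Net_\kappa(R))\le\frac{C_\kappa R^2}{\gamma^2},
\qquad
\fat_\gamma(\Net_1(R))\le\frac{CR^2}{\gamma^2}\Log\Log\frac R\gamma.
\]
The networks whose links vanish at $0$ have Rademacher complexity at most $6R/\sqrt n$ for $\kappa=0$, at most $C_\kappa R/\sqrt n$ for $\kappa<1$, and at most $CR\sqrt{\Log\Log n/n}$ for $\kappa=1$.
\end{corollary}

Linear functions of norm at most $R$ already $\gamma$-shatter $\lfloor R^2/\gamma^2\rfloor$ orthonormal vectors, so the first bound is optimal.

\paragraph{Remark.}
The proof also allows skip connections, and a separate univariate map on each edge, whose Lipschitz constant replaces the absolute weight. For $\kappa=1$ it allows max-pooling as well, with the path norms of the pooled inputs added.

\section{Proofs}

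All the upper bounds follow one plan. We give each node a score, namely its correlation with the noise plus a bonus proportional to its oscillation. We then show that, with high probability, the best score is attained at a leaf. A mean node cannot beat all of its inputs, by convexity. A link node loses part of its bonus, and we must show that it gains no more than this in correlation. We need this only for the best node, which is why the size of the network plays no role.

\subsection{Proof of Theorem~\ref{thm:mono}}

The key lemma says that in any family, the vector that best correlates with the noise has no upper level set on which the noise is very negative. The bound does not depend on the family.

\begin{lemma}[Maximizers have small deficit]\label{lem:deficit}
Let $(h_\iota,c_\iota)_{\iota\in I}$ be a finite nonempty family in $\R^n\times\R$. For $z$ with zero sum, let $\xi(z)$ be the largest value of $D(z,h_\iota)$ over the indices $\iota$ that maximize $\ip z{h_\iota}+c_\iota$. Then, for $t\ge0$,
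\[
\P(\xi(y)>t)\le e^{-t^2/n}\quad(n\text{ even}),\qquad\qquad \P(\xi(g)>t)\le e^{-t^2/n}.
\]
\end{lemma}

\begin{proof}
We prove the first inequality here. The second follows by a central limit argument, given in Section~\ref{sec:clt}.

Put $\Psi(z)=\max_\iota[\ip z{h_\iota}+c_\iota]$ and $q=\lfloor t\rfloor+1$. Deficits of sign vectors are integers and are at most $n/2$. We may therefore assume that $q\le n/2$, and it suffices to bound the size of $Y=\{y\in\Sigma_n:\xi(y)\ge q\}$.

Fix $y\in Y$. Choose a maximizer $h=h_\iota$ and a level $b$ with $\sum_{h_i>b}y_i\le-q$. Let $s_i=1$ if $h_i>b$, and $s_i=-1$ otherwise. As $y$ is balanced, $\ip ys\le-2q$. Hence the set $A_y=\{i:y_i=s_i\}$ has at most $n/2-q$ elements.

Suppose that $y'\in\Sigma_n\setminus\{y\}$ agrees with $y$ on $A_y$, and let $J=\{i:y_i'\ne y_i\}$. On $J$ we have $y'_i-y_i=2s_i$. Both vectors are balanced, so $\sum_{i\in J}s_i=0$, and the nonempty set $J$ contains an index with $h_i>b$. Therefore
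\[
\ip{y'-y}h=2\sum_{i\in J}s_i(h_i-b)=2\sum_{i\in J}|h_i-b|>0,
\]
which implies $\Psi(y')>\Psi(y)$.

Consider the polynomials
\[
P_y(z)=\prod_{i\in A_y}\frac{1+y_iz_i}2,\qquad y\in Y.
\]
We have $P_y(y)=1$, and we have just shown that $P_y(y')=0$ for every other $y'\in\Sigma_n$ with $\Psi(y')\le\Psi(y)$. If $Y$ is ordered by the value of $\Psi$, the matrix $(P_y(y'))_{y,y'\in Y}$ is thus triangular with unit diagonal. So the $P_y$ are linearly independent as functions on $\Sigma_n$. Their degrees are at most $n/2-q$, and Lemma~\ref{lem:slice} gives $|Y|\le\binom n{n/2-q}$. Finally,
\[
\frac{|Y|}{|\Sigma_n|}\le\frac{\binom n{n/2-q}}{\binom n{n/2}}=\prod_{i=1}^q\Big(1-\frac q{n/2+i}\Big)\le e^{-q^2/n}\le e^{-t^2/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
(a) Write $V(h)=\ip yh+\lambda\osc(h)$. For each $y\in\Sigma_n$ at which \eqref{eq:identity} fails, choose $h\in\A_0(F)$ with $V(h)>\sup_{F^\pm}V$. Take one network containing these finitely many functions. Replace each of its links $\phi$ by $(1-\eta)\phi+\eta\,\mathrm{id}$, with $\eta>0$ so small that all the strict inequalities persist. The links are now strictly increasing.

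Apply Lemma~\ref{lem:deficit} to the nodes $h$ of this network, with constants $\lambda\osc(h)$. It suffices to show that some leaf maximizes $V$ over the nodes whenever $\xi(y)\le\lambda$, since then \eqref{eq:identity} can fail only if $\xi(y)>\lambda$.

Suppose that $\xi(y)\le\lambda$, and let $h$ be the earliest node that maximizes $V$. It is not a mean node, because $V$ is convex. Suppose that it is a link node, $h=\phi\circ f$. The vector $u=f-h$ is a nondecreasing function of $f$, and $\phi$ is strictly increasing, so $u$ follows $h$. In particular $\osc(f)=\osc(h)+\osc(u)$. By \eqref{eq:abel},
\[
V(f)-V(h)=\ip yu+\lambda\osc(u)\ge\big(\lambda-D(y,h)\big)\osc(u)\ge0.
\]
Then $f$ is an earlier maximizer, a contradiction. Hence $h$ is a leaf.

(b) Let $n$ be even. Leaves have oscillation at most $2R$, so (a) gives
\[
\P\Big(\sup_{\A_0(F)}\ip yh-\sup_{F^\pm}\ip yf>2R\lambda\Big)\le e^{-\lambda^2/n},\qquad\lambda\ge0.
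\]
Integrating, the expected difference of the two suprema is at most $R\sqrt{\pi n}$.

To pass to independent signs, obtain $y$ from $\sigma$ by flipping a uniformly random set of $|\sum_i\sigma_i|/2$ of its majority signs. By symmetry $y$ is uniform on $\Sigma_n$, and $\E\|\sigma-y\|_1\le\sqrt n$. For a class bounded by $R$, exchanging $y$ and $\sigma$ thus changes the expected supremum by at most $R\sqrt n$. Doing so on both sides proves (b) with the constant $2+\sqrt\pi$.

For odd $n$, delete the last sample point. This lowers the unnormalized complexity on the left by at most $R$, and does not raise the one on the right. Since $3+\sqrt\pi<5$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

For an arbitrary link node $h=\phi\circ f$, the vectors $p=(f+h)/2$ and $u=(f-h)/2$ are both nondecreasing functions of $f$. The link turns $p+u$ into $p-u$. We undo this change of sign gradually, by rotating the noise that acts on $u$.

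Let $g'$ be an independent copy of $g$, and put
\[
g_\theta=g\cos\theta+g'\sin\theta,\qquad z_\theta=g\sin\theta-g'\cos\theta=-\frac{d}{d\theta}g_\theta.
\]
For each $\theta$, the vectors $g_\theta$ and $z_\theta$ are independent copies of $g$. Moreover,
\begin{equation}\label{eq:rot}
g_{\theta-\alpha}=g_\theta\cos\alpha+z_\theta\sin\alpha,
\qquad\text{and in particular}\qquad
g=g_\theta\cos\theta+z_\theta\sin\theta.
\end{equation}

\begin{lemma}[Contraction with high probability]\label{lem:rotate}
Let $(p_\iota,u_\iota,c_\iota)_{\iota\in I}$ be a finite nonempty family in $\R^n\times\R^n\times\R$. Suppose that $p_\iota,u_\iota$ are comonotone and $\osc(u_\iota)\le\Delta$ for each $\iota$. For $t\ge0$, with probability at least $1-2e^{-t^2/2n}$,
\[
\max_\iota\big[\ip g{p_\iota-u_\iota}+c_\iota\big]\le\max_\iota\big[\ip g{p_\iota+u_\iota}+c_\iota\big]+\pi\Delta t.
\]
\end{lemma}

\begin{proof}
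We may assume that $u_\iota$ follows $p_\iota$. Indeed, this holds after replacing $p_\iota$ by $p_\iota+\eta u_\iota$ with $\eta>0$, and the bound passes to the limit $\eta\to0$ by Fatou's lemma. Define
\[
Z(\theta)=\max_\iota\big[\ip g{p_\iota}+\ip{g_\theta}{u_\iota}+c_\iota\big].
\]
We have to bound $Z(\pi)-Z(0)$. For $0<\theta<\pi$, let $\xi_\theta$ be the largest value of $D(z_\theta,p_\iota)$ over the indices attaining $Z(\theta)$. By \eqref{eq:rot}, the expression being maximized is $\ip{z_\theta}{p_\iota\sin\theta}$ plus a term that depends only on $\iota$ and $g_\theta$. Conditioning on $g_\theta$ and applying Lemma~\ref{lem:deficit}, we get $\P(\xi_\theta>t)\le e^{-t^2/n}$. Hence $\E e^{\xi_\theta^2/2n}\le2$.

The function $Z$ is a maximum of finitely many smooth functions. For almost every $\theta$, its derivative is $-\ip{z_\theta}{u_\iota}$ for a maximizing $\iota$, and this is at most $\Delta\xi_\theta$ by \eqref{eq:abel}. Therefore
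\[
Z(\pi)-Z(0)\le\pi\Delta\bar\xi,\qquad\bar\xi=\frac1\pi\int_0^\pi\xi_\theta\,d\theta.
\]
Jensen's inequality gives $\E e^{\bar\xi^2/2n}\le2$, and Markov's inequality completes the proof.
\end{proof}

Lemma~\ref{lem:rotate} treats links that displace their inputs by comparable amounts. We will apply it once for each dyadic scale of displacement. To limit the number of scales, we replace links of very small displacement by monotone ones, passing from an explicit Euler step to an implicit one. The next lemma shows that the resulting errors do not add up along a network.

\begin{lemma}[Monotone surrogate]\label{lem:surrogate}
Let $w:\R\to[-\eps,\eps]$ be continuous and nondecreasing. Put $\phi=\mathrm{id}-w$ and $\psi=(\mathrm{id}+w)^{-1}$. Then $|t-t'|\le\eps$ implies $|\phi(t)-\psi(t')|\le\eps$.
\end{lemma}

\begin{proof}
Let $s=\psi(t')$, so that $s=t'-w(s)$. If $t\ge s$, then
\[
\phi(t)-s=(t-t')-(w(t)-w(s))\le\eps.
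\]
If $t<s$, then $\phi(t)-s<-w(t)\le\eps$. The lower bound is symmetric.
\end{proof}

In both parts of the theorem it suffices to bound $\E\max_h\ip gh$ over the nodes of one fixed network. This is because $\A_\kappa(F)$, as a subset of $\R^n$, has a countable dense subset, and monotone convergence applies. We will also use the estimate
\begin{equation}\label{eq:tail}
\int_0^\infty\min\{1,Ke^{-t^2/2n}\}\,dt\le C\sqrt{n\Log K}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Choose an integer $M\ge3$, depending only on $\kappa$, such that $\rho=\cos(\pi/M)$ satisfies $\tau:=\rho^M>\kappa$. Fix $t>0$, put $\lambda=4t/(1-\tau)$, and score the nodes by $V(h)=\ip gh+\lambda\osc(h)$.

For a link node $h=\phi\circ f$, put
\[
p=\frac{\tau f+h}{1+\tau},\qquad u=\frac{f-h}{1+\tau},\qquad\text{so that}\qquad f=p+u,\quad h=p-\tau u.
\]
Here $p$ is a strictly increasing function of $f$, and $u$ is a nondecreasing one. Hence $u$ follows $p$, and
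\[
\osc(h)\le\osc(p)+\tau\osc(u)=\osc(f)-(1-\tau)\osc(u).
\]
Call the node \emph{proper} if $\osc(u)>0$. Any other link node differs from its input by a constant, and so has the same score.

For a proper node and $m=0,\ldots,M$, put $\theta_m=\pi m/M$ and
\[
V_m=\ip gp+\rho^m\ip{g_{\theta_m}}u+\lambda\osc(f)-\frac{4tm}M\osc(u).
\]
Then $V_0=V(f)$ and $V_M\ge V(h)$. By \eqref{eq:rot} and \eqref{eq:abel},
\begin{equation}\label{eq:step}
V_{m-1}-V_m=\rho^{m-1}\sin\frac\pi M\,\ip{z_{\theta_m}}u+\frac{4t}M\osc(u)\ge\frac{4t-\pi D(z_{\theta_m},p)}M\osc(u).
\end{equation}

Suppose that there are proper nodes, and let $Z_m$ be the maximum of $V_m$ over them. We claim that for each $m\ge1$, the earliest node attaining $Z_m$ has $D(z_{\theta_m},p)\le t$ with probability at least $1-e^{-t^2/n}$.
\begin{itemize}
\item For $m<M$, condition on $g_{\theta_m}$. By \eqref{eq:rot}, $V_m$ is then $\ip{z_{\theta_m}}{p\sin\theta_m}$ plus a constant depending on the node, and Lemma~\ref{lem:deficit} applies.
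\item For $m=M$, the node is determined by $g$, while $z_\pi=g'$. Condition on $g$ and apply Lemma~\ref{lem:deficit} to the single vector $p$.
\end{itemize}
When all $M$ events hold, \eqref{eq:step} gives $Z_M<Z_{M-1}<\cdots<Z_0\le\max V$, so no proper node maximizes $V$.

With probability at least $1-Me^{-t^2/n}$, the earliest maximizer of $V$ is therefore a leaf, and then
\[
\max_h\ip gh\le\sup_{F^\pm}\ip gf+\frac{8Rt}{1-\tau}.
\]
Integrating over $t$ with \eqref{eq:tail} proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
We proceed in three steps.

\emph{Normalizing the links.}
Define the \emph{drop} of a link node $h=\phi\circ f$ as $\delta=\osc(f)-\osc(h)$. It lies in $[0,2R]$, since neither operation increases the oscillation. Choose $i,j$ with $h_i-h_j=\osc(h)$. The network contains $-f$, so after replacing $(f,\phi)$ by $(-f,\phi(-\,\cdot))$ if necessary, we have $f_i\ge f_j$. Then $f_i-f_j\ge\osc(h)$.

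Redefine $\phi$ outside $[\min f,\max f]$ so that it is continuous and has slope $1$ there. This does not change $h$. The function $\mathrm{id}-\phi$ is nondecreasing and $2$-Lipschitz, and its total increase over $\R$ is at most
\[
2(f_j-\min f)+\big(f_i-f_j-\osc(h)\big)+2(\max f-f_i)\le2\delta.
\]
Thus $\phi=\mathrm{id}-w+b$, where $b$ is a constant and $w$ is continuous and nondecreasing with $|w|\le\delta$.

\emph{The surrogate network.}
Call a link node \emph{small} if $\delta\le\eps$, and \emph{large} otherwise. We assign a vector $h'$ to each node $h$, in order. Leaves are unchanged, and mean nodes use the same weights on the new vectors. For a link node with input $f$, put
\[
h'=\phi(f')\ \text{ if it is large},\qquad h'=(\mathrm{id}+w)^{-1}(f')+b\ \text{ if it is small}.
\]
By induction, $\|h-h'\|_\infty\le\eps$ at every node: means and links preserve this bound, and Lemma~\ref{lem:surrogate} handles the small nodes.

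At a large node, $f'-h'=w(f')-b$. At a small node, $f'-h'=w(h'-b)-b$, which follows $h'$. In both cases $\osc(f'-h')\le2\delta$.

\emph{The best node is a leaf.}
Fix $t>0$ and score the nodes by
\[
V(h)=\ip g{h'}+7t\osc(h).
\]
The correlation uses the surrogate vector, while the bonus uses the original one. The score of a mean node is still at most the corresponding mean of the scores of its inputs.

Let $J=\lceil\log_2(2R/\eps)\rceil$. Every large node has $\Delta/2<\delta\le\Delta$ for one of the values $\Delta=2\eps,4\eps,\ldots,2^J\eps$. Fix a value $\Delta$ that occurs, and apply Lemma~\ref{lem:rotate} to its nodes, with
\[
p=\frac{f'+h'}2,\qquad u=\frac{f'-h'}2,\qquad c=7t\osc(f).
\]
The vectors $p,u$ are nondecreasing functions of $f'$, hence comonotone, and $\osc(u)\le\Delta$. With probability at least $1-2e^{-t^2/2n}$, all of these nodes satisfy
\[
V(h)\le\max V+\pi\Delta t-\frac{7t\Delta}2<\max V.
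\]
In addition, by Lemma~\ref{lem:deficit}, with probability at least $1-e^{-t^2/n}$ every maximizer $h$ of $V$ has $D(g,h')\le t$. If such a maximizer is a small node, \eqref{eq:abel} gives
\[
V(f)-V(h)=\ip g{f'-h'}+7t\delta\ge-2t\delta+7t\delta\ge0,
\]
so its input is a maximizer too.

With probability at least $1-(2J+1)e^{-t^2/2n}$, the earliest maximizer is therefore a leaf, and then
\[
\max_h\ip g{h'}\le\sup_{F^\pm}\ip gf+14Rt.
\]
The surrogate network does not depend on $t$, so we may integrate using \eqref{eq:tail}. Since $\ip g{h-h'}\le\eps\|g\|_1$ and $\E\|g\|_1\le n$, we obtain
\[
\E\max_h\ip gh\le n\,\cGau_n(F^\pm)+\eps n+CR\sqrt{n\Log J}.
\]
This is the first bound in (b). The second is the case $\eps=R/\sqrt n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fat}}

\begin{proof}
Suppose that a class $H$ $\gamma$-shatters $n\ge2$ points, with shift $r$. Realizing the sign pattern of $g$ gives $\sup_H\ip gh\ge\ip gr+\gamma\|g\|_1$. Each $g_i$ has variance $1-1/n\ge1/2$, so on these points
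\begin{equation}\label{eq:shatter}
\cGau_n(H)\ge\gamma/\sqrt\pi\ge\gamma/2.
\end{equation}
Let $F=F_1\cup\ldots\cup F_k$ and $H=\A_1(F)$. Combine \eqref{eq:shatter} with Theorem~\ref{thm:all}(b) for $\eps=\gamma/8$, and bound $\cGau_n(F^\pm)$ by Lemma~\ref{lem:dudley}. This gives
\[
\frac\gamma2\le\frac\gamma4+CR\sqrt{\frac{d+\Log k+\Log\Log(R/\gamma)}n},
\]
and solving for $n$ proves the theorem. For $\kappa<1$, use Theorem~\ref{thm:all}(a) instead.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
By scaling, take $R=1$. Put $N=k2^d$, $n=\lfloor\log N/(32\gamma^2)\rfloor$ and $\X=\{1,\ldots,n\}$.

Fix $a\in\R^n$ with $\|a\|_1=1$. Let $Q$ be the product measure on $\{-1,1\}^n$ under which $\sigma_i$ has mean $4\gamma$ if $a_i\ge0$, and $-4\gamma$ otherwise. Under $Q$, the variable $\ip a\sigma\le1$ has mean $4\gamma$, so it is at least $2\gamma$ with probability at least $2\gamma$. The density of $Q$ with respect to the uniform measure has second moment $(1+16\gamma^2)^n\le\sqrt N$. By the Cauchy--Schwarz inequality,
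\[
\P(\ip a\sigma\ge2\gamma)\ge4\gamma^2/\sqrt N.
\]

Draw $N$ independent uniform sign vectors $f_1,\ldots,f_N$. The unit sphere of $\ell_1^n$ has a $\gamma$-net of size at most $(3/\gamma)^n$. The probability that some net point has $\max_j\ip a{f_j}<2\gamma$ is at most $\exp(n\log(3/\gamma)-4\gamma^2\sqrt N)$. This is less than $1$, because
\[
n\log(3/\gamma)\le\frac{3N^{1/4}}{8\gamma^3}<\frac{4N^{1/4}}{\gamma^3}\le4\gamma^2\sqrt N.
\]
Here we used $\log N\le4N^{1/4}$ and $N^{1/4}\ge\gamma^{-5}$.

For some outcome, therefore, $\max_j\ip a{f_j}\ge\gamma\|a\|_1$ for all $a\in\R^n$. By separation, the convex hull of the $f_j$ contains $[-\gamma,\gamma]^n$, and so it $\gamma$-shatters $\X$. Divide the $f_j$ into $k$ classes of at most $2^d$ functions each. None of these classes can shatter $d+1$ points.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:nets}}

\begin{proof}
For $a\ge0$, let $F_a=\{x\mapsto w\cdot x:\|w\|\le a\}$ on $B$, and let $H_a=\A_\kappa(F_a)$. For $a>0$, the map $t\mapsto\phi(at)/a$ is a $\kappa$-link exactly when $\phi$ is one. Hence $H_a=aH_1$. The class $H_1$ is convex, symmetric and invariant under adding constants, and $H_0$ consists of the constants. It follows that $H_a$ increases with $a$, and that
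\[
h_i\in H_{a_i}\quad\Longrightarrow\quad\sum_iw_ih_i\in H_{\sum_i|w_i|a_i}.
\]
Each $H_a$ is also closed under $\kappa$-links. By induction on the layers, a neuron of path norm $a$ lies in $H_a$, so $\Net_\kappa(R)\subseteq H_R$. For $\kappa=1$, the induction extends to max-pooling through the identity $\max\{f,h\}=\frac12(f+h)+\frac12|f-h|$.

The class $F_R$ is symmetric and bounded by $R$, and both $\Rad_n(F_R)$ and $\Gau_n(F_R)$ are at most $R/\sqrt n$. The dimension bounds follow from \eqref{eq:shatter} and Theorem~\ref{thm:all}, with $\eps=\gamma/4$ in part (b). If the links vanish at $0$, the same induction shows that each neuron is bounded by its path norm. The Rademacher bounds then follow from Theorem~\ref{thm:mono}(b), Theorem~\ref{thm:all} and \eqref{eq:compare}.
\end{proof}

\section{Discussion}

We have shown that closing a class under weighted means and all univariate contractions costs essentially as little as closing it under weighted means. The $\ell_1$ normalization of the weights is essential. The $k$-fold maximum is $1$-Lipschitz in the supremum norm, but it can multiply the dimension by $k\log k$ \citep{AK24}; our argument admits it only after division by $k$. Our results therefore complement theirs, and do not settle their question about $dk\log k$ bounds for general shift-commuting rules.

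The bounds also limit what deep networks with learned activations can express. The unit ball of $\R^m$ contains $2^m$ points at mutual distance at least $1/2$, and the $1$-Lipschitz functions $\frac14$-shatter them. If $\Net_1(R)$ approximates all these functions uniformly within $1/8$, then Corollary~\ref{cor:nets} forces $R\ge2^{(1/2-o(1))m}$. No choice of depth or of univariate maps avoids this exponential cost.

For links whose slopes reach both $1$ and $-1$, our bound retains a double logarithm. It comes from the union bound over dyadic scales of the drop, and we do not know whether it is needed.

\paragraph{Open problem.}
Is there a universal constant $C$ such that
\[
\cGau_n(\A_1(F))\le\cGau_n(F^\pm)+\frac{CR}{\sqrt n}
\]
for all $F\subseteq[-R,R]^\X$? Does Theorem~\ref{thm:all} hold with balanced signs in place of Gaussians?

\appendix

\section{Auxiliary results}

\subsection{Polynomials on balanced sign vectors}

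The following fact is standard.

\begin{lemma}\label{lem:slice}
For even $n$ and $0\le m\le n/2$, the polynomials of degree at most $m$ span a space of functions on $\Sigma_n$ of dimension at most $\binom nm$.
\end{lemma}

\begin{proof}
The space is spanned by the functions $e_S(z)=\prod_{i\in S}(1+z_i)/2$ with $|S|\le m$. On $\Sigma_n$ we have
\[
\sum_{i\notin S}e_{S\cup\{i\}}=(n/2-|S|)\,e_S.
\]
The coefficient on the right is nonzero when $|S|<m$, so the $e_S$ with $|S|=m$ already span.
\end{proof}

\subsection{From balanced signs to Gaussians}\label{sec:clt}

\begin{proof}[Proof of the second inequality of Lemma~\ref{lem:deficit}]
Let $N$ be even, and let $y$ be uniform on $\Sigma_{nN}$. Split its coordinates into $n$ blocks of size $N$, and let $Y_i$ be the sum over block $i$ divided by $\sqrt N$. By the central limit theorem for the multivariate hypergeometric law, $Y\to g$ in distribution as $N\to\infty$.

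Let $\tilde h_\iota\in\R^{nN}$ take the value $(h_\iota)_i/\sqrt N$ on block $i$. Then $\ip y{\tilde h_\iota}=\ip Y{h_\iota}$ and $D(y,\tilde h_\iota)=\sqrt N\,D(Y,h_\iota)$. The first inequality of the lemma, in dimension $nN$, gives $\P(\xi(Y)>t)\le e^{-t^2/n}$.

Let $U$ be the set of $z$ in the zero-sum hyperplane at which all maximizing vectors $h_\iota$ agree up to additive constants. Its complement lies in finitely many proper affine subspaces, so $\P(g\in U)=1$. Near a point of $U$, every maximizer is also a maximizer at that point. Hence $U$ is relatively open and $\xi$ is continuous on it. The set $U\cap\{\xi>t\}$ is thus relatively open, and the portmanteau theorem gives
\[
\P(\xi(g)>t)\le\liminf_{N\to\infty}\P(\xi(Y)>t)\le e^{-t^2/n}.\qedhere
\]
\end{proof}

\subsection{Gaussian complexity and the fat-shattering dimension}

\begin{lemma}\label{lem:dudley}
Let $F_1,\ldots,F_k\subseteq[-R,R]^\X$ be nonempty, let $F$ be their union, and let $0<\gamma\le R$. With $d=\max_i\fat_{c\gamma}(F_i)$,
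\[
\cGau_n(F^\pm)\le\Gau_n(F^\pm)\le\frac\gamma8+CR\sqrt{\frac{d+\Log k}n}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(F_i,s)$ be the covering number of $F_i$ at radius $s$ in the empirical $L_2$ norm. Theorem~1 of \citet{MV03}, rescaled, states that
\[
\log\mathcal N(F_i,s)\le C\fat_{c's}(F_i)\log(2R/s),\qquad0<s<R,
\]
for a universal $c'>0$. The truncated entropy integral of \citet{D67} gives, for $0<\alpha<R$,
\[
\Gau_n(F_i)\le C_0\alpha+\frac{C_0}{\sqrt n}\int_\alpha^R\sqrt{\log\mathcal N(F_i,s)}\,ds,
\]
where $C_0\ge1$ is universal. Take $\alpha=\gamma/(8C_0)$ and $c=c'/(8C_0)$. Since $\int_0^R\sqrt{\log(2R/s)}\,ds\le CR$, we get $\Gau_n(F_i)\le\gamma/8+CR\sqrt{d/n}$. The same holds for $-F_i$.

Each of the $2k$ suprema, over $F_i$ or over $-F_i$, is an $R\sqrt n$-Lipschitz function of $\tilde g$. By Gaussian concentration, the mean of their maximum exceeds the largest of their means by at most $R\sqrt{2n\log(2k)}$.
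\end{proof}

\end{document}
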